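\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\tq}{\tilde q}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\begin{document}
\title[No geometric minimal foliations of any order]{Non-Existence of Geometric Minimal Foliations of Any Order in Hyperbolic Three-Manifolds}
\author{Claude}
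\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Our purpose is to establish the following theorem.

\begin{theorem}\label{thm: family}
Let $M$ be a hyperbolic three-manifold and let $k\geq 0$. No one-parameter family of closed minimal surfaces immersed in $M$ is geometric of order $k$.
\end{theorem}

Wolf and Wu \cite{WW} proved that a local foliation by closed minimal surfaces cannot move with a normal speed that is a function of the principal curvatures. This is the case $k=0$. For general $k$ the speed may also involve the first $k$ covariant derivatives of the second fundamental form $A$. Here is the precise meaning.

Surfaces are connected and two-sided, and $M$ need not be complete. We write $s=|A|^2$. An \emph{invariant} of order $k$ is a complete contraction of a product of two or more tensors from the list $A,\nabla A,\dots,\nabla^kA$. The contraction is formed with the induced metric and, on an oriented surface, the area form. (On a minimal surface, the Codazzi and Ricci identities reduce contractions of a single $\nabla^jA$ to these.) A \emph{curvature expression} of order $k$ is a finite sum
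\[
E=c_0(s)+\sum_{j\geq1} c_j(s)\,I_j ,
\]
where the $I_j$ are invariants of order $k$ and the $c_j$ are arbitrary continuous functions on $[0,\infty)$. We put $E^0=c_0(0)$, the value of the formula on a totally geodesic surface. We call $E$ \emph{regular} if $c_j(s)=c_j(0)+O(s)$ as $s\to0$ for every $j\ge0$, and \emph{polynomial} if every $c_j$ is constant.

\begin{Def}\label{def: geometric}
A $C^2$ family of minimal immersions $\iota_t:S\to M$, $|t|<\epsilon$, is \emph{geometric of order $k$} if its initial normal speed $f=\langle\partial_t\iota_t,\vec n\rangle|_{t=0}$ is not identically zero and equals a curvature expression $E$ of order $k$ which either is regular or has $E^0\neq0$.
\end{Def}

The speed $f$ is a \emph{Jacobi field}, that is, a real solution of
\begin{equation}\label{eq: Jacobi}
\Delta f=(2-s)f ;
\end{equation}
see \cite[Proposition 3.1]{WW}. We use nothing else about the family, and we can allow the speed to be defined implicitly. Theorem~\ref{thm: family} follows from the case $d=1$ of the next result.

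\begin{theorem}\label{thm: main}
Let $f$ be a Jacobi field on a closed minimal surface $S$ immersed in a hyperbolic three-manifold. Suppose that
\begin{equation}\label{eq: rule}
E_df^d+\dots+E_1f+E_0=0\quad\text{on } S
\end{equation}
for curvature expressions $E_i$ of any order, and put $p(x)=\sum_iE_i^0x^i$. Then $f\equiv0$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\deg p=d$ and $p(0)\neq0$;
\item[(b)] the $E_i$ are regular, $x^2$ does not divide $p$, and $\deg p\geq d-3$;
\item[(c)] the $E_i$ are polynomial and $E_d=1$.
\end{enumerate}
\end{theorem}

\begin{remarks}
(i) If a nonzero Jacobi field has the form $F(s)$, with nothing assumed about $F$, then $F$ is continuous and $F(0)\neq0$; see section~\ref{sec: proof}. So Theorem~\ref{thm: family} contains the main theorem of \cite{WW}.

(ii) Among the speeds excluded are
\[
e^{-s}+|\nabla A|^2+\Delta^2s,\qquad (1+|\nabla^2A|^2)^{-1/2},\qquad |\nabla A|^{-2},\qquad |A|+|\nabla A| .
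\]
Case (b) covers every quotient of two regular expressions that do not both vanish on totally geodesic surfaces. Case (c) covers everything built from invariants by sums, products, radicals and maxima.

(iii) Some restriction on the way $f$ depends on the invariants is necessary. In section~\ref{sec: example} we find closed minimal surfaces with a positive Jacobi field that is a continuous function of finitely many invariants.
\end{remarks}

\subsection{Context and history.}
The question behind these results was raised in \cite[p.~289]{And}; see also \cite{Uhl}.

\begin{conjecture}[Anderson]\label{conj}
A closed hyperbolic three-manifold contains no local one-parameter family of closed minimal surfaces.
\end{conjecture}

Hass \cite{Has} and Huang and Wang \cite{HW} found fibered hyperbolic three-manifolds with no fibration by minimal surfaces. Their results restrict the manifold. The theorem of Wolf and Wu, like ours, applies to every manifold and restricts the family. We do not prove Conjecture~\ref{conj}. For local foliations it amounts to allowing, in Theorem~\ref{thm: family}, an arbitrary positive continuous function of finitely many invariants as the speed (Proposition~\ref{pro: all}).

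Formulas in the derivatives of $A$ that solve the Jacobi equation on \emph{every} surface of a given constant mean curvature go back to Pinkall and Sterling \cite{PS}, and were classified by Fox and Wang \cite{FW}. Such a classification does not give Theorem~\ref{thm: main}, because \eqref{eq: rule} is required on only one surface, which may satisfy further differential equations of its own. A transcendence theorem of a different kind, for the Lawson surfaces in the three-sphere, was recently proved by Heller and Heller \cite{HH}.

\subsection{Method.}
In \cite{WW} the hypothesis $f=F(s)$ forces $|\nabla s|$ to be a function of $s$, and Morse theory gives a contradiction. This reduction is lost once derivatives of $A$ appear.

We complexify the surface instead. The conformal factor of the metric and the Jacobi field extend meromorphically to a bidisc. Along a pole of the metric every invariant vanishes to at least fourth order, whereas a nonzero Jacobi field has a simple pole or a double zero. In cases (a) and (b) this is incompatible with \eqref{eq: rule}.

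The meromorphic extension belongs to the loop group method of Dorfmeister, Pedit and Wu \cite{DPW}; see \cite{DIK} for hyperbolic space and \cite{Kob} for complexified surfaces. We give a direct proof, using a tau function in the manner of Segal and Wilson \cite{SW}, because we need a growth estimate.

The main work lies in two further steps, both of which use the compactness of $S$. First, the metric must be shown to have poles. We prove this by boundary uniqueness theorems, in a form strong enough for case (c) as well. Second, the coefficients $c_j$ are only continuous, so \eqref{eq: rule} cannot be continued analytically as it stands. We show that they may be replaced by algebraic functions.

\subsection{Organization.}
Section~\ref{sec: extension} constructs the extension, section~\ref{sec: poles} studies its poles, and section~\ref{sec: functions} treats the coefficients. The theorems are proved in section~\ref{sec: proof}, and section~\ref{sec: example} describes their limits.

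\section{A meromorphic extension}\label{sec: extension}

Let $S$ be a closed minimal surface in a hyperbolic three-manifold and let $f$ be a Jacobi field. We may pass to a double cover and assume that $S$ is oriented. If $A\equiv0$ then \eqref{eq: Jacobi} gives $f\equiv 0$, so we assume $A\not\equiv0$.

The curvature of $S$ is $-1-s/2$. Hence $S=\D/\Gamma$ conformally, where $\D$ is the unit disc and $\Gamma$ is a cocompact Fuchsian group. Write the metric as $4h^2|dz|^2$ and write $A=4\re(q\,dz^2)$, with $q$ holomorphic. The zeros of $q$ are the umbilics, and we choose the coordinate so that $q(0)=0$.

Identify $\D$ with the \emph{real locus} $\B_\R=\{w=\bar z\}$ of the bidisc $\B=\D\times\D$. The functions $h$ and $f$ are real-analytic, so they extend holomorphically to a neighborhood of $\B_\R$. Put
\[
\tq(w)=\overline{q(\bar w)},\qquad u=\log h,\qquad \omega=\frac{q(z)\tq(w)}{h^2},\qquad\text{so that}\quad s=\frac{2q\tq}{h^4}.
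\]
The Gauss equation and \eqref{eq: Jacobi} become
\begin{align}
u_{zw}&=h^2+\omega,\quad\text{equivalently}\quad hh_{zw}-h_zh_w=h^4+q\tq,\label{eq: G}\\
f_{zw}&=2(h^2-\omega)f.\label{eq: J}
\end{align}
The second equation is the linearization of the first with respect to $u$.

A \emph{line} is a set $\{z\}\times\D$ or $\D\times\{w\}$. Every line meets $\B_\R$. An irreducible curve in $\B$ that is not a line has, at a generic point, a defining function $\rho$ with $\rho_z\rho_w\neq0$. We put $\ell(z)=1-\log(1-|z|)$.

\begin{pro}\label{pro: extension}
The functions $\omega$ and $f$ extend meromorphically to $\B$. There is a holomorphic function $\tau$ on $\B$, with no zeros on $\B_\R$, such that $(\log\tau)_{zw}=\omega$ and
\begin{equation}\label{eq: growth}
\left|\frac{\tau(z,0)\,\tau(0,\bar z)}{\tau(z,\bar z)\,\tau(0,0)}\right|\leq e^{C\ell(z)^2}\qquad(z\in\D).
\end{equation}
\end{pro}

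\begin{proof}
\emph{Step 1: a flat connection.} Let $\cH=\ell^2(\Z)$, with basis $(e_n)$. Let $\cH^+$ and $\cH^-$ be the closed spans of the $e_n$ with $n\geq1$ and $n\leq0$ respectively, and let $\Pi_0$ be the orthogonal projection to $\cH^+$. Let $\cA$ be the Banach algebra of matrices $L$ with
\[
\|L\|=\sum_{k}e^{|k|}\sup_n|L_{n+k,n}|<\infty .
\]
The map $L\mapsto[L,\Pi_0]$ is bounded from $\cA$ to the trace class. Define $U,V\in\cA$ by
\[
Ue_n=\tfrac{(-1)^n}2u_z\,e_n+a_ne_{n+1},\qquad Ve_n=-\tfrac{(-1)^n}2u_w\,e_n+b_{n-1}e_{n-1},
\]
where $(a_n,b_n)=(q/h,-\tq/h)$ for even $n$ and $a_n=b_n=h$ for odd $n$. The equation $U_w-V_z=[U,V]$ reads
\begin{gather*}
(a_n)_w=-(-1)^nu_wa_n,\qquad (b_n)_z=-(-1)^nu_zb_n,\\
(-1)^nu_{zw}=a_{n-1}b_{n-1}-a_nb_n,
\end{gather*}
and it holds by \eqref{eq: G}. So on a neighborhood of $\B_\R$ there is an invertible holomorphic $\cA$-valued function $\Psi$ with
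\[
\Psi_z=\Psi U,\qquad\Psi_w=\Psi V,\qquad\Psi(0,0)=1.
\]
Since $S$ is compact, $|u_z|$, $|u_w|$, $h$ and $|q|/h$ are at most $C/(1-|z|)$ on $\B_\R$. Integration along radii gives
\begin{equation}\label{eq: Psi}
\|\Psi(z,\bar z)^{\pm1}\|\leq e^{C\ell(z)}.
\end{equation}

\emph{Step 2: local determinants.} The operator $V$ preserves $\cH^-$, and $U$ preserves $\cH^+$. Hence $\Psi\cH^-$ is locally independent of $w$, and $\Psi\cH^+$ is locally independent of $z$. For all $z,w\in\D$ define
\[
W^-(z)=\Psi(z,\bar z)\cH^-,\qquad W^+(w)=\Psi(\bar w,w)\cH^+ .
\]
Let $Z\subset\B$ be the set where these subspaces are not complementary. It misses $\B_\R$. Off $Z$, let $\Pi(z,w)$ be the projection onto $W^+(w)$ along $W^-(z)$.

Fix $(z_0,w_0)\in\B$. Near this point $W^-(z)=\Psi(z,\bar z_0)\cH^-$ and $W^+(w)=\Psi(\bar w_0,w)\cH^+$. Writing these as graphs, we get $W^-(z)=\ker\alpha(z)$ and $W^+(w)=\operatorname{im}\beta(w)$, where
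\[
\alpha(z)=(\Pi_0-X(z))\Psi(z_0,\bar z_0)^{-1},\qquad\beta(w)=\Psi(\bar w_0,w_0)(1+Y(w)).
\]
Here $X:\cH^-\to\cH^+$ (extended by zero on $\cH^+$) and $Y:\cH^+\to\cH^-$ are holomorphic in trace norm, and $X(z_0)=0$, $Y(w_0)=0$.

The operator $\alpha(z_0)\beta(w_0)$ is the compression to $\cH^+$ of an invertible element of $\cA$ which is joined to $1$ by a path of invertible elements. It is therefore Fredholm of index zero, and differs by finite rank from an invertible operator $T$. The Fredholm determinant
\[
\tau_{\rm loc}=\det(T^{-1}\alpha\beta)
\]
is holomorphic near $(z_0,w_0)$ and vanishes exactly on $Z$. Thus $Z$ is an analytic subset of $\B$, and it is proper because it misses $\B_\R$. Off $Z$ we have $\Pi=\beta(\alpha\beta)^{-1}\alpha$, so
\[
\Pi_z=\beta(\alpha\beta)^{-1}\alpha_z(1-\Pi),\qquad\Pi_w=(1-\Pi)\beta_w(\alpha\beta)^{-1}\alpha,
\]
and
\begin{equation}\label{eq: trace}
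(\log\tau_{\rm loc})_{zw}=\tr\big((\alpha\beta)^{-1}\alpha_z(1-\Pi)\beta_w\big)=\tr(\Pi_z\Pi_w).
\end{equation}
Hence $\tr(\Pi_z\Pi_w)$ is meromorphic on $\B$. Near $\B_\R$ we have $\Pi=\Psi\Pi_0\Psi^{-1}$, so there
\[
\tr(\Pi_z\Pi_w)=\tr([U,\Pi_0][V,\Pi_0])=-a_0b_0=\omega .
\]
This extends $\omega$.

No component of $Z$ is a line. If $\tau_{\rm loc}$ vanishes to order $m$ along a component $\{\rho=0\}$, then $\omega$ has leading term $-m\rho_z\rho_w/\rho^2$. So $Z$ is the polar set of $\omega$, and the functions $\tau_{\rm loc}$ define one divisor on $\B$. On a bidisc this is the divisor of a holomorphic function $\tau_1$. The difference $\omega-(\log\tau_1)_{zw}$ is holomorphic. Multiplying $\tau_1$ by the exponential of its double primitive gives $\tau$.

\emph{Step 3: the Jacobi field.} By \eqref{eq: J}, $h(1+\varepsilon f)$ solves \eqref{eq: G} over the ring $\C[\varepsilon]/(\varepsilon^2)$. Repeat the construction of $\Psi$, $W^\pm$, $\Pi$, $\alpha$ and $\beta$ over this ring. An operator is invertible exactly when it is invertible modulo $\varepsilon$, so $Z$ is unchanged. By the second equality in \eqref{eq: trace} and the analytic Fredholm theorem, $\tr(\Pi_z\Pi_w)$ is meromorphic on $\B$. It equals $\omega(1-2\varepsilon f)$ near $\B_\R$. This extends $f$.

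\emph{Step 4: the estimate.} For $(z_0,w_0)=(0,0)$ we may take $\tau_{\rm loc}=\det(1-XY)$. This equals $1$ on both axes, so it is the reciprocal of
\[
\frac{\tau(z,0)\tau(0,w)}{\tau(z,w)\tau(0,0)}.
\]
Also $\Pi_0\Pi|_{\cH^+}=(1-XY)^{-1}$ near the origin. By analytic continuation along $\B_\R$, the quotient in \eqref{eq: growth} equals $\det(1-N)$, where $N=\Pi_0\Psi(1-\Pi_0)\Psi^{-1}|_{\cH^+}$. By \eqref{eq: Psi}, $|N_{mn}|\leq2e^{2C\ell-m-n}$ for $m,n\geq1$. Hadamard's inequality gives
\[
|\det(1-N)|\leq\prod_{m\geq1}(1+2e^{2C\ell-m})\leq e^{C'\ell^2}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem: orders}
The function $h$ extends meromorphically to $\B$. Its zeros and poles are simple and contain no line. Let $P$ be its polar curve.
\begin{enumerate}
\item If $f\not\equiv0$, then $f$ has order $-1$ or $2$ along each component of the divisor of $h$, and has no other poles.
\item Every invariant extends meromorphically to $\B$ and vanishes to order at least $4$ along $P$.
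\end{enumerate}
\end{lem}

\begin{proof}
The function $h^2=q\tq/\omega$ is meromorphic, and it is finite and nonzero on $\B_\R$. So its divisor contains no line. Along a component of that divisor, $u_{zw}$ has a double pole. By \eqref{eq: G}, $h^2$ has order $\pm2$ there. Since $\B$ is simply connected, $h$ is meromorphic. Its zero curve is $Z$.

At a generic point of $P$, the function $\rho=1/h$ defines $P$, and \eqref{eq: G} gives $\rho_z\rho_w=1$ on $P$. On $Z$ it gives $h_zh_w=-q\tq$. In both cases, if $f$ has order $n$, the leading terms of \eqref{eq: J} give $n(n-1)=2$. The same comparison excludes a pole along any other curve that is not a line. There are no polar lines, since $f$ is holomorphic near $\B_\R$. This proves (1).

The complexified fundamental forms are $4h^2dz\,dw$ and $2(q\,dz^2+\tq\,dw^2)$. So invariants are polynomials in $1/h$ and in $h,q,\tq$ and their derivatives. The nonzero Christoffel symbols, $2u_z$ and $2u_w$, have simple poles on $P$. Hence the coordinate components of $\nabla^kA$ have poles of order at most $k$. Its components in the frame $\rho\partial_z,\rho\partial_w$ are therefore $O(\rho^{k+2-k})=O(\rho^2)$. In that frame the metric and the area form have constant components. An invariant has at least two factors, and (2) follows.
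\end{proof}

\section{The polar curve}\label{sec: poles}

So far $P$ could be empty, as it is for the totally geodesic solution $h=(1-zw)^{-1}$. In this section we show that it is large.

For $\phi\in\Aut(\D)$, the functions
\[
h^\phi(z,w)=h(z,\phi(w))\,\phi'(w)^{1/2},\qquad\tq^\phi=(\tq\circ\phi)\,\phi'^2
\]
again satisfy \eqref{eq: G}. Because $\Gamma$ is cocompact, the $\tq^\phi$ form a compact family of holomorphic functions on $\D$, none identically zero.

\begin{lem}\label{lem: bound}
Suppose that a solution $h$ of $hh_{zw}-h_zh_w=h^4+Q$ is holomorphic on a polydisc of radius $r\leq1$, on which $|Q|\leq b$. Then $|h|\leq C(b)/r$ at the center.
\end{lem}

\begin{proof}
After shrinking slightly, we may assume that $h$ is holomorphic on the closed polydisc. Let $\delta$ be the distance to the boundary in the maximum norm. Take a point where $\delta|h|$ is largest, and put $m=|h|$ there. Then $|h|\leq2m$ within distance $\delta/2$ of this point. Cauchy's estimates and the equation give $m^4\leq24m^2/\delta^2+b$. So $\delta m\leq C(b)$.
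\end{proof}

We will use the meromorphic function
\[
R=q(u_{zz}+u_z^2)-q'u_z=\frac{qh_{zz}-q'h_z}{h}.
\]
Differentiating and using \eqref{eq: G}, we find
\begin{equation}\label{eq: R}
R_w=2q(h^2)_z-q'h^2=h^2(4qu_z-q').
\end{equation}
No component of $Z$ is a line, so \eqref{eq: R} shows that $R$ has no pole along $Z$. Thus $R$ is holomorphic off $P$. Replacing $h$ by $h^\phi$ replaces $R$ by $R(z,\phi(w))$.

\begin{pro}\label{pro: poles}
Let $\chi$ be a holomorphic function on $\B$ that is bounded on $K\times\D$ for every compact $K\subset\D$. If $\chi$ vanishes on $P$, then $\chi\equiv0$. In particular, $P$ is not empty.
\end{pro}

\begin{proof}
Suppose that $\chi\not\equiv0$, and choose $z_1$ with $q(z_1)\neq0$ and $\chi(z_1,\cdot)\not\equiv0$. By Fatou's theorem there are $c>0$ and a set $\Omega\subset\partial\D$ of positive measure on which $\chi(z_1,\cdot)$ has nontangential limits of modulus greater than $2c$. By Cauchy's estimate there is a disc $D_1$ about $z_1$, free of zeros of $q$, such that $|\chi(z,w)-\chi(z_1,w)|<c$ on $D_1\times\D$.

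Let $w_n\to\eta\in\Omega$ nontangentially, and choose $\phi_n\in\Aut(\D)$ with $\phi_n(0)=w_n$. The images under $\phi_n$ of any compact set also tend to $\eta$ nontangentially. Since $\chi$ vanishes on $P$, the function $h^{\phi_n}$ has no pole on a given compact subset of $D_1\times\D$ once $n$ is large. By Lemma~\ref{lem: bound}, a subsequence converges locally uniformly to a holomorphic function $h_\infty$ on $D_1\times\D$. We may assume that $\tq^{\phi_n}\to\tq_\infty\not\equiv0$. Then $h_\infty$ solves \eqref{eq: G} with $\tq_\infty$ in place of $\tq$, so $h_\infty\not\equiv0$.

The functions $R(z,\phi_n(w))$ are holomorphic on these compact sets and converge off the zeros of $h_\infty$. By the maximum principle they converge locally uniformly on all of $D_1\times \D$. The limit is the function $R_\infty$ formed from $h_\infty$.

It follows that for each $z\in D_1$ the meromorphic function $R(z,\cdot)$ is nontangentially bounded at every point of $\Omega$. We now use two classical theorems on a meromorphic function in the disc \cite[Chapter 8]{CL}. Plessner's theorem implies that it has a finite nontangential limit at almost every point where it is nontangentially bounded. The Luzin--Privalov theorem says that it is constant if it has the same nontangential limit on a set of positive measure.

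Fix a countable dense subset of $D_1$. For almost every $\eta\in\Omega$, the limit of $R(z,\cdot)$ at $\eta$ exists for all $z$ in this subset. For such $\eta$, the function $R_\infty$ is independent of $w$ and gives these limits. By \eqref{eq: R} we then have $(\log h_\infty)_z=q'/4q$, so
\[
R_\infty=R_*(z):=\frac{q''}4-\frac{7q'^2}{16q}.
\]
This does not depend on $\eta$. By the Luzin--Privalov theorem, $R(z,w)\equiv R_*(z)$. Then \eqref{eq: R} gives $u_z=q'/4q$, and hence $u_{zw}\equiv0$. But $u_{zw}>0$ on $\B_\R$, a contradiction.

If $P$ were empty, $\chi=1$ would contradict what we have just proved.
\end{proof}

\begin{pro}\label{pro: polynomial}
Suppose that $|f|\leq C(1+\sum_j|I_j|)^n$ on $\B\setminus(P\cup Z)$, for some $n$ and finitely many invariants $I_j$. Then $f\equiv0$.
\end{pro}

\begin{proof}
By Lemma~\ref{lem: orders}, $f$ vanishes to second order on $P$, and $h^2f$ is holomorphic on $\B$. Linearize $R$ and \eqref{eq: R} in the direction of $f$:
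\begin{equation}\label{eq: Rdot}
\dot R=q(f_{zz}+2u_zf_z)-q'f_z,\qquad\dot R_w=4q(h^2f)_z-2q'h^2f .
\end{equation}
The function $\dot R$ has no polar lines, and $\dot R_w$ is holomorphic. So $\dot R$ is holomorphic on $\B$, and so is
\[
\chi=q\dot R_z-2q'\dot R=q^3(\dot R/q^2)_z .
\]
We check that $\chi$ satisfies the hypotheses of Proposition~\ref{pro: poles}.

\emph{Step 1: $\chi$ vanishes on $P$.} Take a generic point $(z_0,w_0)$ of $P$, fix $w=w_0$, and put $\xi=z-z_0$. The function $h^2=(u_w)_z-\omega$ has no residue at $\xi=0$. Hence $u_z=-1/\xi+O(\xi)$. Writing $f=a\xi^2+b\xi^3+\cdots$, we get $f_{zz}+2u_zf_z=-2a+O(\xi^2)$. Thus
\[
\dot R=-2aq(z_0)-4aq'(z_0)\xi+O(\xi^2),
\]
and $\chi(z_0,w_0)=0$.

\emph{Step 2: $\chi$ is bounded on $K\times\D$.} Replacing $h$ by $h^\phi$ composes $f$, $\chi$ and the invariants with $\phi$. So it is enough to bound $\chi$ on $K\times\{0\}$, uniformly over these replacements. We work in a fixed compact neighborhood of $K\times\{0\}$, and all constants below are independent of $\phi$.

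We claim that there are $C$ and $\nu\geq1$ such that any polydisc of radius $r\le 1$ missing $P$ contains a point where $|\chi|\leq Cr^{-\nu}$.

Indeed, Lemma~\ref{lem: bound} gives $|h|\leq C/r$ on the concentric polydisc of radius $r/2$. The functions $q\tq^\phi$ form a compact family of nonzero functions. Hence, for fixed $c>0$ and $j$, we have $\sup|q\tq|\geq cr^j$ on the polydisc of radius $r/8$. Let $m$ be the supremum of $|h|$ on the polydisc of radius $r/4$. Then \eqref{eq: G} and Cauchy's estimates give $cr^j\leq Cm^2/r^2$. Since $|dh|\leq C/r^2$ on the polydisc of radius $3r/8$, there is a smaller polydisc, of radius comparable to a fixed power of $r$, on which $|h|\geq m/2$. Apply Cauchy's estimates there, first to $h$ and then to $f$. We find that the $I_j$, then $f$, and finally $\chi$ are bounded near its center by fixed powers of $1/r$. This proves the claim.

Now take a closed polydisc of fixed radius about a point of $K\times\{0\}$. Let $\delta$ be the distance to its boundary. Take a point where $\delta^\nu|\chi|$ is largest, and let $m'$ be the value of $|\chi|$ there; we may assume $m'>0$. Within distance $\delta/2$ of this point we have $|\chi|\leq2^\nu m'$. So $|\chi|\geq m'/2$ within distance $c\delta$, where $c$ depends only on $\nu$. By Step 1 this last polydisc misses $P$, and the claim gives $m'/2\leq C(c\delta)^{-\nu}$. Thus $\delta^\nu|\chi|$ is uniformly bounded, as required.

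\emph{Step 3: conclusion.} Proposition~\ref{pro: poles} gives $\chi\equiv0$, so $(\dot R_w/q^2)_z=0$. Consider the real function $G=h^2f/|q|$ on $S$ minus its umbilics. Use a local coordinate $\zeta$ with $d\zeta^2=q\,dz^2$. By \eqref{eq: Rdot}, $\dot R_w/q^2=4\tq^{1/2}G_\zeta$, so $G_{\zeta\zeta}=0$. Since $G$ is real, locally
\[
G=k_0+\re(k_1\zeta)+k_2|\zeta|^2 .
\]
The constant $k_2=G_{\zeta\bar\zeta}$ is the same in all charts. The formula persists under analytic continuation around an umbilic, where $\zeta$ stays bounded, so $G$ is bounded.

A bounded subharmonic or superharmonic function on a closed surface with finitely many punctures is constant. So $f$ is a constant multiple of $|q|/h^2$. It does not change sign and it vanishes at the umbilics. The strong maximum principle gives $f\equiv0$.
\end{proof}

\section{Functions of the principal curvature}\label{sec: functions}

We now carry a relation with continuous coefficients $c_j(s)$ from the real locus to $P$. The function $s$ tends to zero both at the umbilics and along $P$. The point is to show that the coefficients behave in the same way in these two places.

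\begin{lem}\label{lem: indeterminacy}
The curve $Z$ meets the line $\{w=0\}$. Consequently the meromorphic function $s$ has a point of indeterminacy on that line.
\end{lem}

\begin{proof}
Since $q(0)=0$, the function $s$ vanishes along $\{w=0\}$. It has a pole along $Z$. So the second statement follows from the first.

Suppose that $Z$ misses $\{w=0\}$. As $\omega$ is real on $\B_\R$, its polar set $Z$ is invariant under $(z,w)\mapsto(\bar w,\bar z)$. So $Z$ also misses $\{z=0\}$, and we may normalize $\tau$ to equal $1$ on both axes. Near the origin $\log\tau=\int_0^z\int_0^w\omega$, which is real on $\B_\R$. Hence $\tau>0$ on all of $\B_\R$.

The function $\kappa(z)=\log\tau(z,\bar z)$ satisfies
\[
0\leq\kappa_{z\bar z}=|q|^2/h^2\leq C(1-|z|)^{-2}.
\]
So its means over circles centered at $0$ are $O(\ell)$. By \eqref{eq: growth}, $\kappa\geq-C\ell^2$. Thus the means of $|\kappa|$ are $O(\ell^2)$.

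Next we show that $v=\kappa_z/q$ is smooth. Let $z_1$ be a zero of $q$ of order $m$, and expand $\tau_z/\tau=\sum_jt_j(w)(z-z_1)^j$. The $t_j$ are meromorphic on $\D$ and vanish at $0$. Since $(\tau_z/\tau)_w=q\tq/h^2$, we have $t_j'=0$ for $j<m$. Hence $t_j=0$ for $j<m$, and $v$ is smooth. It satisfies
\[
v_{\bar z}=\mu:=\bar q/h^2,
\]
and $\mu$ is a bounded $\Gamma$-invariant Beltrami differential.

Let $B(z,r)$ denote a hyperbolic ball. We claim that
\begin{equation}\label{eq: v}
|v(z)|\leq C(1-|z|)\Big(1+\int_{B(z,2)}|\kappa|\,dA_{\rm hyp}\Big).
\end{equation}
To see this, move $z$ to $0$ by an automorphism of $\D$, treating $v$ as a vector field. Then $q$ and $h$ vary in compact families, with $q\not\equiv0$. Interior estimates bound $\kappa_z=qv$ on $B(0,1)$ by a multiple of the bracket in \eqref{eq: v}. By compactness there is a circle about $0$ in $B(0,1)$ on which $|q|\geq c$, with $c>0$ uniform. So $v$ obeys a similar bound on that circle. Finally, $v$ differs on $B(0,1)$ from a holomorphic function by the Cauchy transform of $\mu$, which is bounded. The maximum principle gives \eqref{eq: v}.

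By \eqref{eq: v}, the Euclidean integral of $|v|$ over $\{\epsilon<1-|z|<2\epsilon\}$ is $O(\epsilon^2\log^2\epsilon)$. Integrate by parts against a cutoff whose gradient is $O(1/\epsilon)$ and is supported in this annulus. Letting $\epsilon\to0$, we get $\int_\D\mu\psi=0$ for every polynomial $\psi(z)$. By density this holds for every integrable holomorphic $\psi$.

Every holomorphic quadratic differential on $S$ is the Poincar\'e series $\sum_{\gamma\in\Gamma}(\psi\circ\gamma)\gamma'^2$ of such a $\psi$ \cite[Chapter III]{Kra}. Applying this to $q$ gives
\[
0=\int_\D\mu\psi=\int_{\D/\Gamma}\mu q=\int_{\D/\Gamma}\frac{|q|^2}{h^2}>0,
\]
a contradiction.
\end{proof}

Let $\mathcal K$ be the field of meromorphic functions $g$ on $\B$ with $dg\wedge ds=0$.

\begin{lem}\label{lem: algebraic}
Let $g_1,\dots,g_m\in\mathcal K$. There are an integer $e\geq1$ and rational functions $r_1,\dots,r_m$ with the following property. Near any point where $s$ and the $g_i$ are holomorphic and $s\neq0$, there is a branch $\sigma$ of $s^{1/e}$ such that $g_i=r_i(\sigma)$ for all $i$.
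\end{lem}

\begin{proof}
Resolve by blowing up the point of indeterminacy $(z_0,0)$ given by Lemma~\ref{lem: indeterminacy}. There is an exceptional curve $\Sigma\cong\C P^1$ on which $s$ is not constant. We first show that $s|_\Sigma=\sigma^e$ for a suitable coordinate $\sigma$ on $\Sigma$.

Near a generic point of $\Sigma=\{t=0\}$ we have coordinates $(t,y)$ with
\[
y=\log s,\qquad z-z_0=t^a,\qquad w=\sum_{j\geq b}w_j(y)t^j,
\]
where $a,b\geq1$ and $w_b\not\equiv0$. Let $\theta=(\log s)_z\,dz$. From $dy=\theta+(\log s)_w\,dw$ we get
\[
\theta=-\frac{\partial w/\partial t}{\partial w/\partial y}\,dt .
\]
On the other hand, \eqref{eq: G} gives $d\theta=4(h^2+\omega)\,dz\wedge dw$. This form is holomorphic at generic points of $\Sigma$, because $h^4=2q\tq/s$ and $\omega^2=sq\tq/2$ are. So the polar part of $\theta$ along $\Sigma$ is independent of $y$.

Let $n\geq b$ be the first index for which $w_n$ is not constant. The leading term of $\theta$ is $-(bw_b/w_n')\,t^{b-1-n}dt$, which is polar. Therefore $w_b/w_n'$ is constant.

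Suppose that $n>b$. Then $w_n$ is a nonconstant affine function of $\log s$. But $w_n$ is the restriction to $\Sigma$ of $t^{-n}(w-\sum_{j<n}w_jt^j)$, which is algebraic over $\C(z,w)$. So $w_n$ is an algebraic function on $\Sigma$. This is impossible, since $s|_\Sigma$ is rational and nonconstant.

Thus $n=b$, and $w_b'/w_b$ is a nonzero constant. It follows that the monomial $w^a/(z-z_0)^b$ is nonconstant on $\Sigma$, and that its logarithmic differential there is a constant multiple of $ds/s$. This monomial is nonconstant on only one exceptional curve, namely that of the blow-up with weights $(a,b)$. On that curve it vanishes at just one point and is infinite at just one point. So the same is true of $s|_\Sigma$, which therefore has the form $\sigma^e$.

Near a generic point of $\Sigma$, each $g_i$ is a function of $s$ alone. Hence $g_i=r_i(s^{1/e})$ there, where $r_i=g_i|_\Sigma$ is rational. So the meromorphic map $(s,g_1,\dots,g_m)$ takes its values in the algebraic curve parametrized by $(\sigma^e,r_1(\sigma),\dots,r_m(\sigma))$. This holds on an open set, and therefore on $\B$. A small ball as in the statement is then covered by $e$ analytic subsets, one for each branch of $s^{1/e}$. One of these subsets is the whole ball.
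\end{proof}

\begin{pro}\label{pro: transfer}
Let $\psi_1,\dots,\psi_n$ be meromorphic on $\B$ and holomorphic near $\B_\R$. Let $c=(c_1,\dots,c_n)$ be continuous on $[0,\infty)$, and suppose that $\sum_jc_j(s)\psi_j=0$ on $\B_\R$. Then, near a generic point of $P$,
\[
\Big|\sum_jc_j(0)\psi_j\Big|\leq\vartheta\sum_j|\psi_j|,
\]
where $\vartheta\to0$ as $s\to0$. If $c(s)=c(0)+O(s)$, we may take $\vartheta=O(|s|)$.
\end{pro}

\begin{proof}
Reorder the functions so that $\psi_1,\dots,\psi_m$ is a basis of their span over $\mathcal K$, and write $\psi_j=\sum_{i\leq m}g_{ij}\psi_i$ with $g_{ij}\in\mathcal K$. The field $\mathcal K$ is the field of constants of the derivation $\mathcal D=s_z\partial_w-s_w\partial_z$. So the Wronskian of $\psi_1,\dots,\psi_m$ with respect to $\mathcal D$ is not identically zero.

On $\B_\R$, the derivation $\mathcal D$ is $\sqrt{-1}$ times a real vector field tangent to the level curves of $s$. Along a short regular level arc through a generic point, the numbers $k_i=\sum_jg_{ij}c_j(s)$ are constant, and $\sum_ik_i\psi_i=0$. Applying $\mathcal D$ repeatedly shows that every $k_i$ vanishes. So $c(s)$ lies in the kernel of the matrix $(g_{ij})$ on a dense subset of $\B_\R$.

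Write $g_{ij}=r_{ij}(\sigma)$ as in Lemma~\ref{lem: algebraic}, and let $\Lambda(\sigma)\subset\C^n$ be the kernel of $(r_{ij}(\sigma))$. This matrix contains an identity block, so $\Lambda$ is a rational curve in the Grassmannian of $(n-m)$-planes. It extends holomorphically over $\sigma=0$. Choose projections $\pi(\sigma)$ onto $\Lambda(\sigma)$ that are holomorphic near $0$, and put $\hat c(\sigma)=\pi(\sigma)c(0)$.

Let generic points of $\B_\R$ tend to an umbilic. We obtain nonzero numbers $\sigma_l\to0$ with $c(\sigma_l^e)\in\Lambda(\sigma_l)$. Hence
\[
\hat c(\sigma_l)-c(0)=(1-\pi(\sigma_l))\big(c(\sigma_l^e)-c(0)\big).
\]
So the holomorphic function $\hat c-c(0)$ vanishes at $0$. If $c(s)=c(0)+O(s)$, it vanishes to order at least $e$.

Near a generic point of $P$ the function $s$ is small. Off a proper analytic subset we have $g_{ij}=r_{ij}(\sigma)$ with $|\sigma|^e=|s|$. Since $\hat c(\sigma)\in\Lambda(\sigma)$, it follows that $\sum_j\hat c_j(\sigma)\psi_j=0$. The estimate follows.
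\end{proof}

\section{Proof of Theorems \ref{thm: family} and \ref{thm: main}}\label{sec: proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
In case (c), equation \eqref{eq: rule} holds on $\B$ by analytic continuation. It gives $|f|\leq1+\sum_{i<d}|E_i|$, and Proposition~\ref{pro: polynomial} shows that $f\equiv0$.

In cases (a) and (b), suppose that $f\not\equiv0$. By Proposition~\ref{pro: poles} the curve $P$ is not empty. We work near a generic point of $P$, with defining function $\rho=1/h$. Equation \eqref{eq: rule} has the form $\sum_jc_j(s)\psi_j=0$, where each $\psi_j$ is $f^i$ or $If^i$, with $I$ an invariant and $0\le i\leq d$. By Lemma~\ref{lem: orders} every invariant, including $s$, is $O(\rho^4)$. So Proposition~\ref{pro: transfer} gives
\begin{equation}\label{eq: final}
|p(f)|\leq\vartheta\,(1+|f|^d),
\end{equation}
where $\vartheta\to0$ as $\rho\to0$, and $\vartheta=O(|\rho|^4)$ in case (b). By Lemma~\ref{lem: orders} there are two possibilities.

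If $f$ has a simple pole, then \eqref{eq: final} forces $\deg p<d$, and in case (b) it forces $\deg p\leq d-4$.

If $f$ has a double zero, then \eqref{eq: final} forces $p(0)=0$, and in case (b) it forces $x^2$ to divide $p$.

Each possibility contradicts the hypotheses.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: family}]
The speed is a Jacobi field satisfying $f-E=0$, so $p(x)=x-E^0$. Case (a) of Theorem~\ref{thm: main} applies if $E^0\neq0$, and case (b) applies if $E$ is regular. Either way $f\equiv0$, contrary to Definition~\ref{def: geometric}.
\end{proof}

We next check that the hypothesis of \cite{WW} is covered. Let $f=F(s)$ be a nonzero Jacobi field. Since $s:S\to[0,\max s]$ is a quotient map, $F$ is continuous, and we extend it continuously to $[0,\infty)$. Suppose that $F(0)=0$. On a short ray leaving an umbilic, the analytic function $f$ does not change sign, while $s$ takes all small positive values. So $F$ does not change sign near $0$, and $f$ does not change sign near the umbilic, where it vanishes. The strong maximum principle and analyticity give $f\equiv0$. Hence $F(0)\neq0$.

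\begin{remark}
Case (b) also holds when the $E_i$ are entire functions of finitely many invariants, with $E_i^0$ the value at the origin. Indeed, \eqref{eq: rule} then continues analytically to the connected set $\B\setminus(P\cup Z)$, and \eqref{eq: final} follows directly from Lemma~\ref{lem: orders}.
\end{remark}

\section{An example with continuous dependence on the invariants}\label{sec: example}

We end by showing that the speed in Theorem~\ref{thm: main} cannot be allowed to depend arbitrarily on the invariants.

\begin{pro}\label{pro: all}
Let $f$ be a positive Jacobi field on a closed oriented minimal surface $S$ in a hyperbolic three-manifold. Then $f=F(I_1,\dots,I_n)$ for some invariants $I_j$ and some positive continuous function $F$ on $\R^n$.
\end{pro}

\begin{proof}
Let $\Gamma'$ be the group of orientation-preserving isometries of the universal cover that preserve $A$. It preserves the infinite discrete set of umbilics, so it is discrete and contains $\Gamma$ with finite index. For $\gamma\in\Gamma'$, the functions $f$ and $f\circ\gamma$ are positive solutions of \eqref{eq: Jacobi} on a finite cover of $S$, so they are proportional. The ratio is a homomorphism $\Gamma'\to\R_{>0}$. It is trivial on $\Gamma$, and hence trivial. Thus $f$ is $\Gamma'$-invariant.

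The real-analytic functions on $S\times S$ form a Noetherian ring \cite{Fri}. So there are invariants $I_1,\dots,I_n$ such that all invariants agree at two points whenever these do. Polynomial invariants separate the orbits of the compact group $SO(2)$. Therefore some oriented isometry between the two tangent planes matches all the tensors $\nabla^kA$, and with them all derivatives of the curvature. By analyticity it is induced by an element of $\Gamma'$, so $f$ agrees at the two points.

Thus $f$ factors continuously through $(I_1,\dots,I_n)$. Tietze's theorem, applied to $\log f$, provides $F$.
\end{proof}

Such surfaces exist. Fix a closed Riemann surface of genus at least two and a nonzero holomorphic quadratic differential $q$. Uhlenbeck \cite{Uhl} showed that the stable solutions of the Gauss equation with data $tq$ continue up to a value of $t$ at which the first eigenvalue of the Jacobi operator is zero; see also \cite[section 3.2]{HL}. The corresponding surface is minimal in a possibly incomplete hyperbolic three-manifold, and its first eigenfunction is a positive Jacobi field.

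So a proof of Conjecture~\ref{conj} for local foliations must use more than the Jacobi equation on a single leaf.

We do not know whether Theorem~\ref{thm: main} extends to every speed that is algebraic in the invariants. The local behavior along $P$ cannot decide this. On every minimal surface that is not totally geodesic, the first field of Pinkall and Sterling, $\re(q^{-1/2}\partial_z\log s)$, solves \eqref{eq: Jacobi} away from the umbilics and is algebraic in $A$ and $\nabla A$.

\end{document}
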